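# On the $L_p$-solvability of subelliptic equations with BMO coefficients on domains with characteristic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Dirichlet problem for non-divergence form equations in the horizontal Sobolev space $W^2_p$ on smooth bounded domains of Carnot groups. The boundary may have characteristic points, and the coefficients have small mean oscillations in small balls. Under a sign condition near the characteristic set, every $p\in(1,\infty)$ is allowed. In groups of step two this condition holds for all convex domains, and for constant coefficients it is also necessary. In these groups we also determine the exact range of $p$ valid for all smooth domains. It always contains $p=2$, and for the Heisenberg group $\mathbb H^n$ it is $1<p\le\max\{2,1+n/2\}$.

## 1. Introduction

This paper concerns the global $L_p$-theory of subelliptic equations on bounded domains. More precisely, we prove Calderón–Zygmund estimates for the second order horizontal derivatives up to the entire boundary, *characteristic points included*.

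Let $X_1,\dots,X_m$ be the generators of a Carnot group $G$, and let $\Omega=\{\psi>0\}$ be a smooth bounded domain. The problem is
$$
Lu-\lambda u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad L=a^{ij}(x)X_iX_j .
$$
A boundary point is characteristic if all the $X_j$ are tangent to $\partial\Omega$ there. Such points are often unavoidable: in $\mathbb H^n$, every smooth domain bounded by a topological sphere has one. Jerison [17] discovered that Schauder estimates can fail at these points, and his examples also rule out $W^2_p$-estimates for large $p$. This leaves two questions. On which domains does the $W^2_p$-estimate hold for every $p$? For which $p$ does it hold on every smooth domain?

We answer both in groups of step two. For constant coefficients, the problem is solvable in $W^2_p$ for all $p$ if and only if $L\psi\le0$ on the characteristic set. On an arbitrary smooth domain it is solvable for $1<p\le p(G)$, where $p(G)\ge2$ is explicit and optimal. The positive results hold for coefficients with small mean oscillations, and a sign condition is sufficient in groups of any step. The characteristic points need not be isolated or nondegenerate.

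We freeze the coefficients as do Dong and Kim [15], who carried Krylov's approach [20] to the boundary. They replace boundary $L_p$-estimates for simple coefficients by *mean oscillation estimates*, which survive the freezing of BMO coefficients. They prove such estimates only for quantities that are compatible with the boundary condition, and recover the remaining derivatives afterwards.

Our estimates have a similar form, and the quantity estimated depends on the scale. In interior balls it is the Hessian $X^2u$. In balls where the boundary looks non-characteristic it is $u/\psi$. In larger balls, which see the characteristic set, it is $u$ itself, and the estimate takes the form
$$
(|u|)_{B_{\tau R}}\le\tau^\alpha(|u|)_{B_R}+NR^2(|L_0u|)_{B_R}.
$$
Here parentheses denote averages and $L_0$ is the frozen operator. These estimates can be summed in $L_p$ when $p(2-\alpha)<\nu$, where $\nu$ is the homogeneous codimension of the nearly characteristic region. The sign condition gives every $\alpha<2$. For general domains in step two, we show that either $\nu\ge4$ and $\alpha>0$, or $\nu=3$ and $\alpha>1/2$. This is why $p=2$ is always admissible.

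In the literature, interior $W^2_p$-estimates are due to Folland [16] for sub-Laplacians and to Bramanti and Brandolini [7] for VMO coefficients. Bramanti and Toschi [8] obtained them by Krylov's method. Near non-characteristic points, smoothness was proved by Kohn and Nirenberg [18] and Derridj [11]. Schauder estimates there were proved in [17] for $\mathbb H^n$, in [2] under a geometric hypothesis, and by Banerjee, Garofalo and Munive [3, 4] in all Carnot groups. Street's recent theory of maximally subelliptic boundary value problems [23] also concerns the non-characteristic boundary.

Much less is known at characteristic points. Jerison [17] analyzed Hölder regularity at certain isolated ones. First order bounds under an outer ball condition appear in [21, 10]. Abedin and Tralli [1] proved Hölder and Lipschitz estimates for non-divergence equations in $\mathbb H^n$, and a second order expansion in the characteristic half space. We know of no earlier $W^2_p$-estimate valid up to a general characteristic set, even for the sub-Laplacian on $\mathbb H^1$ with $p=2$.

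We borrow several further ideas. Weights adapted to a singular set go back to Kondrat'ev [19]. The compactness argument in Lemma 4.2 follows [3]. Passing from pointwise boundary expansions to $W^2_p$-estimates through Whitney balls was done in the Euclidean case in [22]. Lemma 7.1 is a variant of arguments used for boundary Harnack principles [5, 13].

The results are stated in Section 2. Part 1 (Sections 3–5) contains the local estimates away from the characteristic set. In Part 2 we introduce the characteristic scale (Section 6), prove the decay estimates (Section 7) and the solvability (Section 8), and show optimality (Section 9).

## 2. Main results

Let $G$ have step $s\ge2$, dilations $\delta_r$ and homogeneous dimension $Q$. We use exponential coordinates, and $y_1,\dots,y_m$ are those of the first layer. The Carnot–Carathéodory balls are $B_r(x)$, and $B_r=B_r(0)$. We write $X^ku$ for the collection of all $X_{i_1}\cdots X_{i_k}u$, and $(g)_B$ for the average of $g$ over $B$. The uncentered maximal operator is $\mathcal M$, and $\mathcal M_qg=(\mathcal M|g|^q)^{1/q}$.

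For an open set $D$, let $W^k_p(D)=\{u:X^ju\in L_p(D),\ 0\le j\le k\}$. Let $\mathring W^2_p(D)$ consist of those $u\in W^2_p(D)$ whose extension by zero lies in $W^1_p(G)$. For such $u$, the functions $u$, $Xu$, $X^2u$ and $Lu$ are computed in $D$ and then extended by zero. The norm of $L_p(G)$ is $\|\cdot\|_p$.

Throughout, $\Omega=\{\psi>0\}$ is bounded, $\psi\in C^\infty(G)$, and $d\psi\ne0$ on $\{\psi=0\}$. We may assume that $\psi=-1$ outside a compact set. The characteristic set is
$$
\Sigma=\{\psi=0,\ X\psi=0\}.
$$
The matrix $a=(a^{ij})$ is real, symmetric and measurable on $G$, with eigenvalues in $[\Lambda^{-1},\Lambda]$. The following assumptions contain a parameter $\rho\in(0,1)$.

**Assumption 2.1** ($\rho$)**.** For some $R_0\in(0,1]$, we have $(|a-(a)_B|)_B\le\rho$ for all balls $B$ of radius at most $R_0$.

**Assumption 2.2** ($\rho$)**.** For some $K\ge0$, we have
$$
L\psi\le\rho|X^2\psi|+K(\psi+|X\psi|)\quad\text{a.e. in }\Omega .
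$$

**Theorem 2.3** (Domains with the sign condition)**.** *Let $p\in(1,\infty)$. There is $\rho=\rho(G,\psi,\Lambda,p)$ for which Assumptions 2.1 ($\rho$) and 2.2 ($\rho$) imply the following.*

*(i) $L:\mathring W^2_p(\Omega)\to L_p(\Omega)$ is a Fredholm operator of index zero, and*
$$
\|u\|_{W^2_p(\Omega)}\le N(\|Lu\|_p+\|u\|_p).
$$

*(ii) For $\lambda\ge\lambda_0$ and $f\in L_p(\Omega)$, the equation $Lu-\lambda u=f$ has a unique solution $u\in\mathring W^2_p(\Omega)$, and*
$$
\lambda\|u\|_p+\sqrt\lambda\,\|Xu\|_p+\|X^2u\|_p\le N\|f\|_p .
$$

*(iii) If $a$ is constant, then $L-\lambda$ is an isomorphism for every $\lambda\ge0$.*

*Here $N$ and $\lambda_0$ depend only on $G,\psi,\Lambda,p,R_0$ and $K$.*

When $G$ has step two, let $\omega$ range over the nonzero linear functionals on the second layer, and set
$$
n(G)=\tfrac12\min_\omega\operatorname{rank}\big(\omega([X_i,X_j])\big)_{i,j},\qquad p(G)=\max\Big\{2,\ 1+\frac{n(G)}2\Big\}.
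$$
Thus $n(G)\ge1$ and $n(\mathbb H^n)=n$.

**Theorem 2.4** (Arbitrary smooth domains in step two)**.** *Let $G$ have step two. There is $p_1=p_1(G,\psi,\Lambda)>p(G)$ such that, for each $p\in(1,p_1)$, Theorem 2.3 holds without Assumption 2.2.*

**Theorem 2.5** (Optimality)**.** *Let $G$ have step two.*

*(i) Let $a$ be constant. Then $L:\mathring W^2_p(\Omega)\to L_p(\Omega)$ is onto for all $p\in(1,\infty)$ if and only if $L\psi\le0$ on $\Sigma$.*

*(ii) For each $p>p(G)$ there are a constant matrix $a$ and a smooth bounded domain $\Omega$ for which this map is not onto. In $\mathbb H^n$, $L$ can be taken to be the standard sub-Laplacian.*

**Remark 2.6.** In step two, $X^2\psi\ne0$ on $\Sigma$, because the $X_i$ and $[X_i,X_j]$ span the tangent space. Also, $\psi+|X\psi|$ is bounded below in $\Omega$ outside any neighborhood of $\Sigma$. So for continuous $a$, the inequality $L\psi\le0$ on $\Sigma$ implies Assumption 2.2 ($\rho$) for every $\rho$.

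If $\Omega$ is convex in exponential coordinates, the assumption holds for every $\rho$ and every measurable $a$. Indeed, horizontal lines are straight in step two, and those through a point of $\Sigma$ are tangent to $\partial\Omega$. Hence the symmetric part of $X^2\psi$ is nonpositive on $\Sigma$. In particular, Theorem 2.3 covers Euclidean and Korányi balls in $\mathbb H^n$ with arbitrary VMO coefficients.

In any step, Assumption 2.2 holds for a sub-Laplacian on the superlevel sets of its fundamental solution, since one can take $L\psi=0$ near $\partial\Omega$.

# Part 1. Estimates away from the characteristic set

The goal of this part is Proposition 5.2, a local boundary estimate whose constants are uniform enough to be used at every scale.

## 3. Some auxiliary results

By $L_0$ we denote an operator of the above form with constant coefficients. Then $L_0=\sum Y_j^2$ for a basis $Y_1,\dots,Y_m$ of the first layer. The words harmonic, subharmonic and superharmonic refer to $L_0$, in the sense of distributions. We use three known facts. The constants in (A) and (B) depend on $L_0$ only through $\Lambda$.

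**(A)** ([16]; see [6, 7] for the uniformity.) The operator $-L_0$ has a positive fundamental solution $\Phi$ with $|X^k\Phi(y)|\le N_k\operatorname{dist}(y,0)^{2-Q-k}$. The potential $\Phi g(x)=\int\Phi(y^{-1}x)g(y)\,dy$ satisfies $\|X^2\Phi g\|_q\le N\|g\|_q$ for $1<q<\infty$.

**(B)** (Moser's estimates; see [9].) Harmonic functions satisfy interior Hölder estimates. The positive part of a subharmonic function is subharmonic. If $v\ge0$ is subharmonic in $B_R$, then $v\in W^1_{2,\rm loc}$ and
$$
\sup_{B_r}v\le N(R-r)^{-Q}\int_{B_R}v,\qquad r<R. \tag{3.1}
$$
If moreover $v$ vanishes on a subset of $B_{R/2}$ of measure $\theta R^Q$, then for some $\theta'=\theta'(G,\Lambda,\theta)>0$,
$$
\sup_{B_{R/2}}v\le(1-\theta')\sup_{B_R}v. \tag{3.2}
$$

**(C)** ([18, 11].) Let $c$ and $f$ be smooth near a non-characteristic point of a smooth boundary. A $W^1_2$ solution of $L_0u-cu=f$ with zero boundary values is smooth up to the boundary near that point.

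**Lemma 3.1.** *Let $D$ be bounded and open, and let $u\in\mathring W^2_p(D)$. Then, as distributions on $G$,*
$$
L_0(u_+)\ge1_{\{u>0\}}L_0u,\qquad L_0|u|\ge(\operatorname{sgn}u)L_0u. \tag{3.3}
$$
*For $\varepsilon>0$ we have, with $N=N(G,p)$,*
$$
\|Xu\|_p\le\varepsilon\|X^2u\|_p+N\varepsilon^{-1}\|u\|_p, \tag{3.4}
$$
*and for $\varepsilon\le1$,*
$$
\|u\|_{W^1_p}\le\varepsilon\|X^2u\|_p+N\varepsilon^{-Q-1}\|u\|_1. \tag{3.5}
$$
*The embedding $\mathring W^2_p(D)\subset L_p(D)$ is compact.*

*Proof.* Let $Y$ be a left-invariant horizontal field. On almost every integral line of $Y$, the function $u$ is continuous, vanishes outside $D$, and has $u''\in L_p$ inside $D$. If $I$ is a component of $\{u>0\}$ on this line, then $(u1_I)''$ equals $u''1_I$ plus nonnegative masses at the endpoints. Summing over $I$ and integrating over the lines gives $Y^2(u_+)\ge1_{\{u>0\}}Y^2u$. This proves (3.3).

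On each component of the intersection of the line with $D$, the function $u$ vanishes at both ends. By odd periodic extension, the one-dimensional form of (3.4) holds there with a constant independent of the length. This proves (3.4).

Integration along horizontal curves gives $\|u-(u)_{B_\varepsilon(\cdot)}\|_p\le\varepsilon\|Xu\|_p$. This yields the compactness. It also yields $\|u\|_p\le\varepsilon\|Xu\|_p+N\varepsilon^{-Q}\|u\|_1$, which together with (3.4) gives (3.5). ∎

The inequalities (3.3) are local, so they hold in a ball $B$ whenever $\zeta u\in\mathring W^2_p(D)$ for all $\zeta\in C_0^\infty(B)$.

We often use the following splitting. Suppose $U,g\ge0$ are integrable and $L_0U\ge-g$ in a ball $B$ of radius $R$. Put $w=\Phi(g1_B)$ and $v=(U-w)_+$. Then $v$ is subharmonic in $B$, and in $B$
$$
v\le U\le v+w,\qquad (w)_B\le NR^2(g)_B,\qquad w\le NR^2\mathcal Mg. \tag{3.6}
$$
By (3.1) and (3.3), it follows that for $u\in\mathring W^2_p(D)$, almost every $x$, and all $r>0$,
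$$
|u(x)|\le N(|u|)_{B_r(x)}+Nr^2\mathcal M(X^2u)(x). \tag{3.7}
$$

Coefficients will be frozen as in [20, 15]. Under Assumption 2.1 ($\rho$), Hölder's inequality gives, for $q>1$ and balls $B$ of radius at most $R_0$,
$$
\big(|a-(a)_B|\,|X^2u|\big)_B\le N\rho^{1-1/q}\inf_B\mathcal M_q(X^2u). \tag{3.8}
$$

**Lemma 3.2.** *Suppose $\|X^2u\|_p\le N_0(\|Lu\|_p+\|u\|_p)$ for all $u\in\mathring W^2_p(D)$ supported in $B_r$. If $u\in W^2_p(D\cap B_r)$ and $\zeta u\in\mathring W^2_p(D)$ for all $\zeta\in C_0^\infty(B_r)$, then*
$$
\|u\|_{W^2_p(D\cap B_{r/2})}\le N\|Lu\|_{L_p(D\cap B_r)}+N\|u\|_{L_1(D\cap B_r)},
$$
*where $N=N(G,\Lambda,p,r,N_0)$.*

*Proof.* Let $r_j=r(1-2^{-j-1})$. Take $\zeta_j\in C_0^\infty(B_{r_{j+1}})$ equal to one on $B_{r_j}$, with $|X^k\zeta_j|\le N2^{jk}$ for $k\le2$. Set $I_j=\|\zeta_ju\|_{W^2_p(D)}$. The hypothesis and (3.5) give
$$
I_j\le N\|Lu\|_p+N4^j\|\zeta_{j+1}u\|_{W^1_p}\le\varepsilon I_{j+1}+N\|Lu\|_p+N_\varepsilon4^{j(Q+2)}\|u\|_1,
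$$
with norms taken over $D\cap B_r$. Choose $\varepsilon=4^{-Q-3}$, multiply by $\varepsilon^j$, and sum in $j$. The series converge since $I_j=O(4^j)$. ∎

The next lemma plays the role of the Fefferman–Stein theorem for our boundary estimates.

**Lemma 3.3.** *Let $p\in(1,\infty)$, $\alpha\in(0,2)$, $\nu>p(2-\alpha)$ and $\varepsilon\in(0,1/2]$. Let $E\subset G$ and $d:E\to(0,R_1]$ be measurable, with*
$$
|\{y\in E\cap B_r(x):d(y)\le tr\}|\le N_0t^\nu r^Q\qquad(x\in E,\ r\le6R_1,\ 0<t\le1). \tag{3.9}
$$
*Let $0\le F\in L_p(G)$. Suppose that for each $x\in E$ the function $e(x,\cdot)\ge0$ has the following properties: $r^Qe(x,r)$ is nondecreasing; $e(x,R_1)\le R_1^2(F)_{B_{R_1}(x)}$; and whenever $d(x)/\varepsilon\le R\le R_1$ there is $\tau\in[\varepsilon,1/2]$ with*
$$
e(x,\tau R)\le\tau^\alpha e(x,R)+R^2(F)_{B_R(x)}. \tag{3.10}
$$
*Then $d(x)^{-2}e(x,d(x))$ is bounded by a function whose $L_p(E)$-norm is at most $N\|F\|_p$, where $N=N(G,p,\alpha,\nu,\varepsilon,N_0)$.*

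*Proof.* Fix $x$, and write $d=d(x)$. Start at $r_0=R_1$ and put $r_{i+1}=\tau_ir_i$, with $\tau_i$ given by (3.10), until the radius lies in $[d,d/\varepsilon)$. At each step,
$$
r_{i+1}^{-\alpha}e(x,r_{i+1})\le r_i^{-\alpha}e(x,r_i)+\varepsilon^{-\alpha}r_i^{2-\alpha}(F)_{B_{r_i}(x)}.
$$
Each interval $(2^{j-1}d,2^jd]$ contains at most one $r_i$. Hence
$$
d^{-2}e(x,d)\le N\sum_{j\ge0}2^{j(2-\alpha)}H_jF(x),\qquad H_jF(x)=(F)_{B_{2^jd(x)}(x)}1_{\{2^jd(x)\le2R_1\}}.
$$

Apply Vitali's lemma to the balls $B_{2^jd(y)}(y)$ with $H_jF(y)>\mu$. We get disjoint balls $B_{s_i}(x_i)$ from this family such that each such $y$ lies in some $B_{3s_i}(x_i)$ with $d(y)\le2^{1-j}s_i$. By (3.9),
$$
|\{H_jF>\mu\}|\le N2^{-j\nu}\sum_is_i^Q\le N2^{-j\nu}\mu^{-1}\|F\|_1 .
$$
Interpolation with the trivial $L_\infty$ bound gives $\|H_jF\|_{L_p(E)}\le N2^{-j\nu/p}\|F\|_p$. The series converges because $\nu/p>2-\alpha$. ∎

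## 4. Mean oscillation estimates for equations with simple coefficients

We start with the interior estimate; compare [8].

**Lemma 4.1.** *Let $q\in(1,\infty)$, and let $u\in W^2_q(G)$ have compact support. For every ball $B=B_r(x)$,*
$$
\big(|X^2u-(X^2u)_B|\big)_B\le N\sum_{j\ge1}2^{-j}(|L_0u|^q)^{1/q}_{B_{2^jr}(x)}.
$$

*Proof.* Write $u=-\Phi(L_0u)$. Split $L_0u$ into its restrictions to $B_{2r}(x)$ and to the annuli $B_{2^jr}(x)\setminus B_{2^{j-1}r}(x)$, $j\ge2$. For the first piece, use the $L_q$ bound in (A). For the $j$th piece, the third derivatives of the potential are bounded in $B$ by $N(2^jr)^{-1}(|L_0u|)_{B_{2^jr}(x)}$. ∎

At the boundary of $\{\varphi>0\}$ we estimate $\inf_b(|U-b\varphi_+|)_B$. Up to normalization, this is the mean oscillation of $U/\varphi$ with respect to $\varphi_+\,dx$.

**Lemma 4.2.** *For $\alpha\in(0,2)$ there is $\varepsilon=\varepsilon(G,\Lambda,\alpha)\in(0,1/2]$ with the following property. Let $\ell(y)=\sum_{j\le m}\xi_jy_j$ with $|\xi|=1$, and let $\varphi$ be continuous with $|\varphi-\ell|\le\varepsilon$ in $B_1$. Suppose $U,g\in L_1(B_1)$ vanish outside $\{\varphi>0\}$, and*
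$$
L_0U=g\ \text{ in }B_1\cap\{\varphi>0\},\qquad L_0|U|\ge-|g|\ \text{ in }B_1 .
$$
*Then there are $\tau\in[\varepsilon,1/2]$ and $b\in\mathbb R$ such that*
$$
(|U-b\varphi_+|)_{B_\tau}\le\tau^\alpha\big((|U|)_{B_1}+\varepsilon^{-1}(|g|)_{B_1}\big).
$$

*Proof.* Suppose that for each $\varepsilon=1/k$ there is a counterexample $L_k,\ell_k,\varphi_k,U_k,g_k$. Normalize it so that $(|U_k|)_{B_1}+k(|g_k|)_{B_1}=1$. We may assume that $L_k\to L_0$ and $\ell_k\to\ell$. Let $\Phi_k$ be the fundamental solution of $-L_k$.

The potentials $w_k=\Phi_k|g_k|$ tend to zero in $L_1(B_1)$. By (3.6) and (3.1), $|U_k|\le N+w_k$ in $B_{3/4}$. The functions $U_k+\Phi_kg_k$ are $L_k$-harmonic in $B_1\cap\{\varphi_k>0\}$ and bounded in $L_1$. By (B), a subsequence converges locally uniformly in $B_1\cap\{\ell>0\}$. Therefore $U_k\to v$ in $L_1(B_{3/4})$, where $v$ is bounded, harmonic in $\{\ell>0\}$ and zero in $\{\ell<0\}$. Moreover, $|v|$ is subharmonic.

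By (B), $|v|\in W^1_{2,\rm loc}$. Since $v$ is smooth in $\{\ell>0\}$ and $|Xv|=|X|v||$ a.e. there, $v$ is a $W^1_2$ solution near the origin with zero boundary values. The hyperplane $\{\ell=0\}$ is non-characteristic, so by (C), $v$ is $\ell_+$ times a smooth function near the origin. Thus $|v-b\ell_+|\le C\tau^2$ in $B_\tau$ for some $b$, $C$ and all small $\tau$.

Fix such a $\tau$ with $C\tau^2<\tau^\alpha$. Then $(|U_k-b(\varphi_k)_+|)_{B_\tau}<\tau^\alpha$ for large $k$, a contradiction. ∎

## 5. $L_p$-estimates near non-characteristic points

**Proposition 5.1.** *Let $p\in(1,\infty)$. There are $\rho,\gamma,N>0$, depending only on $G,\Lambda,p$, such that under Assumption 2.1 ($\rho$) the following holds for $r\le\gamma R_0$ and $u\in W^2_p(B_r(x))$:*
$$
(|X^2u|^p)^{1/p}_{B_{r/2}(x)}\le N(|Lu|^p)^{1/p}_{B_r(x)}+Nr^{-2}(|u|)_{B_r(x)}. \tag{5.1}
$$
*If $u$ has compact support in $B_r(x)$, then $\|X^2u\|_p\le N\|Lu\|_p$.*

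*Proof.* By scaling and Lemma 3.2, it suffices to prove the last assertion. Fix $1<q<q_1<p$ and $\kappa\ge2$, and consider a ball $B_t(y)$.

If $\kappa t\le R_0$, apply Lemma 4.1 with the coefficients $(a)_{B_{\kappa t}(y)}$. In the terms with $2^j\le\kappa$, use Hölder's inequality and Assumption 2.1. In the others, use the boundedness of $a$. If $\kappa t>R_0$, use Hölder's inequality and the fact that the support of $u$ occupies at most a fraction $(\gamma\kappa)^Q$ of $B_t(y)$. The two cases bound the sharp function:
$$
(X^2u)^\#\le N\mathcal M_q(Lu)+N\Big(\kappa^{-1}+\kappa^Q\rho^{\frac1q-\frac1{q_1}}+(\gamma\kappa)^{Q(1-\frac1{q_1})}\Big)\mathcal M_{q_1}(X^2u).
$$
Apply the Fefferman–Stein and Hardy–Littlewood theorems. Then choose $\kappa$ large, and $\rho$ and $\gamma$ small. ∎

**Proposition 5.2.** *Let $p\in(1,\infty)$ and $\varphi\in C^\infty(G)$, and let $D=\{\varphi>0\}$ be bounded. Suppose*
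$$
|X\varphi|+|X^2\varphi|\le N_0\ \text{ in }B_1,\qquad|\varphi(0)|+|X\varphi(0)|\ge1/2 .
$$
*There are $\rho,r_1,N>0$, depending only on $G,\Lambda,p,N_0$, such that under Assumption 2.1 ($\rho$) with $R_0=1$,*
$$
\|X^2u\|_p\le N(\|Lu\|_p+\|u\|_p)
$$
*for all $u\in\mathring W^2_p(D)$ supported in $B_{r_1}$.*

*Proof.* We take $r_1\le\min\{\gamma,1/20\}$ small. If $|\varphi(0)|\ge1/4$, then $\varphi$ has no zeros in $B_{r_1}$, and Proposition 5.1 applies. Otherwise there is a unit horizontal field $Y$ with $Y\varphi\ge1/8$ in $B_{20r_1}$. Hardy's inequality on the lines of $Y$ gives
$$
\|u/\varphi\|_p\le N\|Xu\|_p. \tag{5.2}
$$

Put $E=D\cap B_{2r_1}$ and $d=\min\{\varphi/(2N_0),r_1\}$. The function $d$ is $\frac12$-Lipschitz in $B_{3r_1}$, and $B_{d(x)}(x)\subset D$ for $x\in E$. Slicing along $Y$ gives (3.9) with $\nu=1$ and $R_1=r_1$.

For $x\in E$ and $r\le r_1$, set
$$
e(x,r)=\min_b(|u-b\varphi_+|)_{B_r(x)},
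$$
and let $b(x,r)$ be a minimizer. Both $\sup_{B_r(x)}\varphi$ and $(\varphi_+)_{B_r(x)}$ are comparable to $\varphi(x)+r$. Since $|b|(\varphi_+)_{B_r(x)}\le2(|u|)_{B_r(x)}$, we get
$$
|b(x,r)|\le N(|u|/\varphi)_{B_r(x)}. \tag{5.3}
$$

Fix $\alpha\in(2-1/p,2)$ and $q\in(1,p)$. If $d(x)/\varepsilon'\le R\le r_1$ with $\varepsilon'<1$, then the function $\varphi(x\delta_Ry)/(R|X\varphi(x)|)$ differs in $B_1$ from a unit horizontal linear function by at most $N(\varepsilon'+r_1)$. For $\varepsilon'$ and $r_1$ small, Lemma 4.2 therefore applies to the rescaling of $u-b(x,R)\varphi_+$, with the coefficients $(a)_{B_R(x)}$. Its last hypothesis holds by (3.3). Using (3.8) and (5.3), we obtain the hypotheses of Lemma 3.3 with
$$
F=N\big(|Lu|+\rho^{1-1/q}\mathcal M_q(X^2u)+|u|/\varphi+|u|\big).
$$

Next apply (5.1) to $u-b(x,d(x))\varphi$ in $B_{d(x)}(x)$:
$$
(|X^2u|^p)^{1/p}_{B_{d(x)/2}(x)}\le N(|Lu|^p)^{1/p}_{B_{d(x)}(x)}+N\mathcal M(u/\varphi)(x)+Nd(x)^{-2}e(x,d(x)).
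$$
Take $L_p(E)$-norms. Since $d$ is $\frac12$-Lipschitz, Fubini's theorem and Lemma 3.3 give $\|X^2u\|_p\le N\|F\|_p$. We conclude by (5.2) and (3.4), taking $\rho$ small. ∎

# Part 2. Equations on a domain with characteristic points

We first sum the local estimates, which leaves one weighted term of order zero. We then control this term by decay estimates at larger scales.

## 6. The characteristic scale

For $x\in G$ and $0<r\le1$, put
$$
V'(x,r)=|\psi(x)|+r|X\psi(x)|,\qquad V''(x,r)=\sum_{k=2}^sr^k|X^k\psi(x)|,\qquad V=V'+V''.
$$
Commutators of length at most $s$ span the tangent space, so $V(x,r)\ge r^s/N$. Define
$$
\psi_{x,r}(y)=\frac{\psi(x\delta_ry)}{V(x,r)},\qquad r_*(x)=\sup\{r\le1:V''(x,r)\le V'(x,r)\},
$$
with $r_*=0$ on $\Sigma$. For $t\le1$,
$$
V'(x,tr)\ge tV'(x,r),\qquad V''(x,tr)\le t^2V''(x,r). \tag{6.1}
$$
Hence $r_*>0$ outside $\Sigma$, and $V'\ge V/2$ for $r\le r_*(x)$. Also,
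$$
V(x,tr)\le2V''(x,tr)\le2t^2V(x,r)\qquad\text{if }r_*(x)\le tr,\ t<1. \tag{6.2}
$$

**Lemma 6.1.** *The following hold with constants depending only on $G$ and $\psi$.*

*(i) The functions $\psi_{x,r}$ are bounded in $C^k(B_2)$ for every $k$, and $V(y,r)\le NV(x,r)$ for $y\in B_{2r}(x)$.*

*(ii) $|\{y\in B_1:|\psi_{x,r}(y)|\le t\}|\le Nt^{1/s}$ for $t>0$.*

*(iii) There is $c_0\in(0,1)$ such that, if $R\le1$, $r=\min\{r_*(x),R\}$ and $y\in B_{c_0r}(x)$, then $r/3\le\min\{r_*(y),R\}\le3r$.*

*Proof.* (i) The horizontal derivatives of $\psi_{x,r}$ of order at least $s$ are bounded because $V\ge r^s/N$. Those of lower order are bounded at the origin, and hence in $B_2$ by integration along horizontal curves. Both assertions follow.

(ii) By (i) with $x$ and $y$ interchanged, $\sum_{k\le s}|X^k\psi_{x,r}|\ge1/N$ in $B_2$. So at each point some Euclidean directional derivative of order at most $s$, possibly of order zero, is bounded away from zero. By (i), this persists in a neighborhood of fixed size. Now use the one-dimensional fact that $|g^{(k)}|\ge1$ on an interval, $k\ge1$, implies $|\{|g|\le t\}|\le N_kt^{1/k}$.

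(iii) By (i), for small $c_0$, passing from $x$ to $y$ changes $V'(\cdot,r)$ and $V''(\cdot,r)$ by at most $V(x,r)/4$. Thus $V''(y,r)\le3V'(y,r)$, and (6.1) gives $r_*(y)\ge r/3$. If $r<R$, then $V'(x,r)=V''(x,r)$. So $V''(y,r)\ge V'(y,r)/3$, and (6.1) gives $r_*(y)\le3r$. ∎

For $r\le r_*(x)$, the function $\psi_{x,r}$ satisfies the hypotheses of Proposition 5.2 with a uniform $N_0$. Let $r_1$ be the resulting radius. Given $R_1\le R_0$, set
$$
c_1=\min\{r_1,c_0/3\},\qquad\sigma=c_1\min\{r_*,R_1\}.
$$
By Lemma 6.1 (iii),
$$
\sigma(x)/3\le\sigma(y)\le3\sigma(x)\qquad\text{for }y\in B_{3\sigma(x)}(x). \tag{6.3}
$$
For an almost everywhere positive function $d$, write
$$
h_d(x)=d(x)^{-2}(|u|)_{B_{d(x)}(x)}.
$$

**Corollary 6.2.** *There are $\rho$ and $N$, depending only on $G,\psi,\Lambda,p$, such that under Assumption 2.1 ($\rho$),*
$$
\|X^2u\|_p+\|\sigma^{-1}Xu\|_p+\|\sigma^{-2}u\|_p\le N\|Lu\|_p+N\|h_\sigma\|_p \tag{6.4}
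$$
*whenever $\zeta u\in\mathring W^2_p(\Omega)$ for all $\zeta\in C_0^\infty(G\setminus\Sigma)$.*

*Proof.* Let $x\notin\Sigma$, and rescale about $x$ by $\min\{r_*(x),R_1\}$. Proposition 5.2 and Lemma 3.2 give, with $\sigma=\sigma(x)$,
$$
\sum_{k=0}^2\sigma^{k-2}(|X^ku|^p)^{1/p}_{B_{\sigma/2}(x)}\le N(|Lu|^p)^{1/p}_{B_\sigma(x)}+Nh_\sigma(x).
$$
Integrate the $p$th power over $x\in G\setminus\Sigma$, and use (6.3) and Fubini's theorem. ∎

## 7. Decay estimates near the characteristic set

We say that an open set $E\subset G$ is *of type* $(\alpha,\nu)$ if there are $\tau,\varepsilon\in(0,1/2]$, $R_1\in(0,1/6]$ and $N_0$ such that the following hold for all $x\in E$.

**(a)** $|\{y\in B_r(x):r_*(y)\le tr\}|\le N_0t^\nu r^Q$ for $r\le6R_1$ and $0<t<1$.

**(b)** Let $r_*(x)/\varepsilon\le R\le R_1$, and let $L_0$ have the coefficients $(a)_{B_R(x)}$. If $v\ge0$ is subharmonic in $B_R(x)$ and vanishes a.e. outside $\Omega$, then $v\le\tau^\alpha(v)_{B_R(x)}$ in $B_{\tau R}(x)$.

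Both properties persist when $R_1$ is decreased.

### 7.1. A comparison lemma

**Lemma 7.1.** *Let $D$ be a smooth domain. Let $\Psi\ge0$ be continuous and superharmonic in $D\cap B_1$, with*
$$
|\{y\in D\cap B_1:\Psi(y)<t\}|\le N_0t^\gamma\qquad(t>0)
$$
*for some $\gamma>0$. If $v\ge0$ is subharmonic in $B_1$ and vanishes a.e. outside $D$, then $v\le N(v)_{B_1}\Psi$ in $D\cap B_{1/2}$. Here $N=N(G,\Lambda,N_0,\gamma)$ is independent of $D$.*

*Proof.* We first show that for $c\ge0$ the function $(v-c\Psi)_+1_D$ is subharmonic in $B_1$. Only points $x_0\in\partial D$ need attention. Right-invariant fields span the tangent space, so one of them, with generator $W$, points strictly into $D$ at $x_0$.

For small $\eta>0$, the left translate $v^\eta(y)=v(\exp(-\eta W)y)$ is subharmonic near $x_0$. There it vanishes in a neighborhood of the complement of $D$. Hence $(v^\eta-c\Psi)_+1_D$ is subharmonic near $x_0$, and we let $\eta\to0$ in $L_1$.

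Now assume $(v)_{B_1}=1$. For $M>0$ put
$$
v_j=\big(v-M(1-2^{-j})\Psi\big)_+1_D,\qquad r_j=\tfrac12+2^{-j-2},\qquad m_j=\sup_{B_{r_j}}v_j .
$$
By (3.1), $m_0\le N$. At points of $B_{r_j}$ where $v_{j+1}>0$ we have $\Psi<2^{j+1}m_j/M$. So (3.1) gives
$$
m_{j+1}\le N2^{jQ}m_j\big(2^{j+1}m_j/M\big)^\gamma .
$$
For $M=M(G,\Lambda,N_0,\gamma)$ large, this recursion forces $m_j\to0$. Thus $v\le M\Psi$ in $D\cap B_{1/2}$. ∎

### 7.2. Domains with the sign condition

**Proposition 7.2.** *Let $\alpha\in(0,2)$. There is $\rho=\rho(G,\psi,\Lambda,\alpha)$ such that, under Assumptions 2.1 ($\rho$) and 2.2 ($\rho$), the whole group $G$ is of type $(\alpha,2/s)$. Among the associated constants, only $R_1$ depends on $R_0$ and $K$.*

*Proof.* If $y\in B_r(x)$ and $r_*(y)\le tr$, then $|\psi(y)|\le Nt^2V(x,r)$ by (6.2) and Lemma 6.1 (i). So (a) follows from Lemma 6.1 (ii).

For (b), take $\varepsilon=\tau$ and $R_1\le R_0$, and rescale $B_R(x)$ to $B_1$. Let $\varphi=\psi_{x,R}$ and $D=\{\varphi>0\}$. Assumption 2.2 and Lemma 6.1 (i) give
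$$
L_0\varphi\le N\big(|a-(a)_{B_1}|+\rho+KR\big)\quad\text{in }D\cap B_1 .
$$
Thus $g=(L_0\varphi)_+1_{D\cap B_1}$ satisfies $\|g\|_1\le N(\rho+KR)$. Also $g\le N$, by Lemma 6.1 (i). By (A), $0\le\Phi g\le N(\rho+KR)^{2/Q}$.

The function $\Psi=\varphi+\Phi g$ is superharmonic in $D\cap B_1$ and at least $\varphi$ there. By Lemma 6.1 (ii), it satisfies the hypotheses of Lemma 7.1. Since $r_*(x)\le\tau R$, (6.2) and Lemma 6.1 (i) give $|\varphi|\le N\tau^2$ in $B_\tau$. Hence
$$
\sup_{B_\tau}v\le N\big(\tau^2+(\rho+KR)^{2/Q}\big)(v)_{B_1}.
$$
Choose $\tau$ with $N\tau^2\le\tau^\alpha/2$, and then $\rho$ and $R_1$ small. ∎

### 7.3. A special operator

For $(\xi,T)\in\mathbb R^n\times\mathbb R$ we need homogeneous solutions of the Grushin equation
$$
\Delta_\xi H+|\xi|^2\partial_T^2H=0. \tag{7.1}
$$
The construction is analogous to that in [17]. For functions of $T$ and $S=|\xi|^2/2$, the equation reads $H_{SS}+\frac n{2S}H_S+H_{TT}=0$.

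Write $(T,S)=\varpi(\cos\theta,\sin\theta)$ with $0\le\theta<\pi$. Then $\varpi^\beta k(\theta)$ is a solution if
$$
k''+\tfrac n2\cot\theta\,k'+\beta\big(\beta+\tfrac n2\big)k=0.
$$
This is a hypergeometric equation in $\sin^2(\theta/2)$. We take
$$
H_\beta=\varpi^\beta k_\beta(\theta),\qquad k_\beta(\theta)={}_2F_1\Big(-\beta,\ \beta+\frac n2;\ \frac{n+2}4;\ \sin^2\frac\theta2\Big).
$$
It solves (7.1) and is smooth outside the half-line $\{\xi=0,\ T\le0\}$. It has two properties.

**(P1)** If $n=1$ and $\theta_0<\pi$, there is $\beta\in(1/4,1)$ with $k_\beta>0$ on $[0,\theta_0]$.

Indeed, $k_{1/4}=(\cos(\theta/2))^{1/2}$ when $n=1$, and $k_\beta$ is continuous in $\beta$, uniformly on $[0,\theta_0]$.

**(P2)** If $n=1$ and $1/4<\beta<1$, or if $n\ge2$ and $0<\beta<1$, then $k_\beta$ has a zero in $(0,\pi)$.

To see this, note that $k_\beta(0)=1$, and use the behavior of ${}_2F_1$ at $1$ [14, §15.4(ii)]. For $n=1$,
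$$
k_\beta(\pi-)=\frac{\Gamma(3/4)\Gamma(1/4)}{\Gamma(3/4+\beta)\Gamma(1/4-\beta)}<0 .
$$
For $n\ge2$, $k_\beta$ diverges as $\theta\to\pi$ with the sign of $\Gamma(-\beta)\Gamma(\beta+n/2)$, which is negative.

### 7.4. Arbitrary domains in step two

Let $s=2$ and $x_0\in\Sigma$. The restriction $\omega$ of $d\psi(x_0)$ to the second layer is nonzero. The matrix $M=(X_iX_j\psi(x_0))$ satisfies $M-M^{\rm tr}=(\omega([X_i,X_j]))$. Therefore $M$ is not symmetric, and
$$
l:=\operatorname{rank}M\ge n(G). \tag{7.2}
$$

Let $P$ be the Taylor polynomial of $\psi(x_0\,\cdot)$ of homogeneous degree two. It equals $\omega$ on the second layer, so it takes both signs, and $X_iX_jP=M_{ij}$. If $r_*(x)\le tr<1$, then
$$
|\psi(x)|\le Nt^2r^2,\qquad|X\psi(x)|\le Ntr. \tag{7.3}
$$
Taylor's formula now gives
$$
\sup_{y\in B_1}|r^{-2}\psi(x\delta_ry)-P(y)|\to0\quad\text{as }x\to x_0,\ r\to0,\ r_*(x)/r\to0. \tag{7.4}
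$$

**Proposition 7.3.** *The point $x_0$ has a neighborhood of type $(\alpha,l+2)$ for some $\alpha\in(0,2)$. If $l=1$, one can take $\alpha>1/2$. The neighborhood and all constants depend only on $G,\psi,\Lambda$ and $x_0$.*

*Proof.* We first prove (a). Choose $Z$ in the second layer with $Z\psi(x_0)\ne0$, and an invertible $l\times l$ minor $(M_{ij})_{i\in I,j\in J}$. Consider on $B_2$ the map
$$
\Theta(y)=\big(r^{-2}\psi,\ (r^{-1}X_j\psi)_{j\in J}\big)(x\delta_ry)\in\mathbb R^{1+l}.
$$
We may assume that the set in (a) is nonempty. Then $\Theta$ is bounded in $C^2$, by (7.3).

The derivatives of $\Theta$ along $Z$ and $X_i$, $i\in I$, form a matrix which is block triangular up to $O(r)$. Its diagonal blocks are close to $Z\psi(x_0)$ and to the chosen minor. So $\Theta$ is a submersion, uniformly for $x$ near $x_0$ and small $r$. By (7.3), the rescaled set in (a) lies in the preimage of a box of volume $Nt^{l+2}$. This proves (a).

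For (b) we consider two cases.

*Case 1: $l\ge2$.* By (7.4), the complement of $\Omega$ occupies a fixed fraction of $B_{r/2}(x)$ whenever $x$ is near $x_0$, $r$ is small, and $r_*(x)\le\varepsilon_0r$ for a small fixed $\varepsilon_0$. With $\varepsilon=\varepsilon_0\tau$, this applies to all $r\in[\tau R,R]$. By (3.1) and iteration of (3.2),
$$
\sup_{B_{\tau R}(x)}v\le N\tau^{\alpha_0}(v)_{B_R(x)},
$$
where $N$ and $\alpha_0\in(0,1)$ are independent of $\tau$. Take $\alpha=\alpha_0/2$ and $\tau$ small.

*Case 2: $l=1$.* Write $L_0=\sum Y_j^2$. The matrix $(Y_iY_jP)$ is congruent to $M$, so it has rank one and is not symmetric. After rotating the $Y_j$, and in the horizontal coordinates dual to them, we have
$$
Y_jP=b_jy_1,\qquad b=(b_1,b'),\qquad|b|\le N,\qquad|b'|\ge1/N .
$$
Set $T=(P-b_1y_1^2/2)/|b'|$. Then $Y_1T=0$, $\sum_j(Y_jT)^2=y_1^2$ and $L_0T=0$. So on functions of $(\xi,T)=(y_1,T)$, the operator $L_0$ is that of (7.1) with $n=1$.

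The set $\{P>0\}$ lies in a sector $\{\theta\le\theta_0\}$, where $\theta_0<\pi$ depends on $L_0$ only through $\Lambda$. Take $\beta>1/4$ from (P1). In this sector $H_\beta$ is comparable to $(|T|+y_1^2)^\beta$.

Given $\tau$, use (7.4) to choose the neighborhood, $\varepsilon$ and $R_1$ so that the rescaled domain $D$ satisfies $D\cap B_1\subset\{P+\tau^2>0\}$. The function
$$
\Psi=H_\beta\big(y_1,\ T+\tau^2/|b'|\big)
$$
is harmonic in $D\cap B_1$ and at least $|y_1|^{2\beta}/N$ there. In $D\cap B_\tau$ it is at most $N\tau^{2\beta}$. Lemma 7.1 gives $\sup_{B_\tau}v\le N\tau^{2\beta}(v)_{B_1}$, with $N$ independent of $\tau$. Choose $\alpha\in(1/2,2\beta)$ and then $\tau$ small. ∎

## 8. $L_p$-solvability on a bounded domain

*Proof of Theorems 2.3 and 2.4.* In both cases $\Sigma$ is covered by finitely many open sets of types $(\alpha,\nu)$ with
$$
p(2-\alpha)<\nu. \tag{8.1}
$$
For Theorem 2.3, use Proposition 7.2 with $\alpha$ close to $2$.

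For Theorem 2.4, use Proposition 7.3. If $l\ge2$, then $l+2\ge2p(G)$ by (7.2). If $l=1$, then $p(G)=2$ and $3/(2-\alpha)>2$. In either case $\nu/(2-\alpha)>p(G)$. Let $p_1$ be the least of these ratios over a finite subcover, with $p_1=\infty$ if $\Sigma$ is empty.

Fix $R_1\le R_0$ admissible for all sets of the cover, and define $\sigma$ as in Section 6. Below, $N$ depends only on $G,\psi,\Lambda,p$, while $N'$ may also depend on $R_0$ and $K$.

Let $u\in\mathring W^2_p(\Omega)$, and let $c\ge0$ be a function with $cu\in L_p$. Fix $q\in(1,p)$ and put
$$
f=Lu-cu,\qquad F=|f|+\rho^{1-1/q}\mathcal M_q(X^2u).
$$
Then
$$
\|F\|_p\le\|f\|_p+N\rho^{1-1/q}\|X^2u\|_p. \tag{8.2}
$$
If $B$ has radius at most $R_0$ and $L_0$ has the coefficients $(a)_B$, then (3.3) and (3.8) give a function $g_B\ge0$ with
$$
L_0|u|\ge c|u|-g_B\ \text{ in }B,\qquad(g_B)_B\le N(F)_B. \tag{8.3}
$$

*Step 1: the weighted term.* Let $x\notin\Sigma$ belong to a set $E$ of the cover, and let $r_*(x)/\varepsilon\le R\le R_1$. Drop $c|u|$ from (8.3), split $|u|$ as in (3.6), and apply (b) to $v$. This gives
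$$
(|u|)_{B_{\tau R}(x)}\le\tau^\alpha(|u|)_{B_R(x)}+NR^2(F)_{B_R(x)}.
$$
We apply Lemma 3.3 on $E\setminus\Sigma$ with $d=\sigma$ and $e(x,r)=(|u|)_{B_r(x)}$. There we replace $\varepsilon$ by $\min\{\tau,c_1\varepsilon\}$ and $F$ by $NF+R_1^{-2}|u|$. The remaining hypotheses follow from (a) and (8.1). Outside the cover, $\sigma$ is bounded below, so $h_\sigma\le N'\mathcal Mu$. Therefore
$$
\|h_\sigma\|_p\le N\|F\|_p+N'\|u\|_p. \tag{8.4}
$$

Take $c=0$ and $\rho$ small. Then (6.4), (8.2) and (8.4) give
$$
\|X^2u\|_p+\|\sigma^{-1}Xu\|_p+\|\sigma^{-2}u\|_p\le N\|Lu\|_p+N'\|u\|_p. \tag{8.5}
$$
This proves the estimate in (i). It also shows that multiplication by $\sigma^{-2}$ is bounded from $\mathring W^2_p(\Omega)$ to $L_p$.

*Step 2: large potentials.* Let $d$ be either $\sigma$ or a constant in $(0,R_0/2]$. By (3.7), for $\eta\in(0,1)$,
$$
\|d^{-2}u\|_p\le N\eta^{-Q}\|h_d\|_p+N\eta^2\|X^2u\|_p. \tag{8.6}
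$$
We claim that there is $\mu_0=\mu_0(G,\Lambda,p)$ such that
$$
\|h_d\|_p\le N\|F\|_p\qquad\text{if }c\ge\mu_0d^{-2}. \tag{8.7}
$$
Test (8.3) with a cutoff function in $B_{2d(x)}(x)$. By (6.3),
$$
\mu_0(|u|)_{B_{d(x)}(x)}\le N(|u|)_{B_{2d(x)}(x)}+Nd(x)^2\mathcal MF(x).
$$
For $t>0$, let $h^t(x)=\max\{d(x),t\}^{-2}(|u|)_{B_{d(x)}(x)}$, which belongs to $L_p$. By (6.3) and Fubini's theorem, the last inequality implies
$$
\mu_0h^t\le N\mathcal Mh^t+N\mathcal MF, \tag{8.8}
$$
with $N=N(G,\Lambda)$. Fix $\mu_0$ so large that the first term on the right can be absorbed both in $L_p$ and in $L_\infty$. Letting $t\to0$ proves (8.7). This step uses neither property (b) nor Assumption 2.2.

*Step 3: the estimate in (ii).* Take $c=\lambda$ and $d=(\mu_0/\lambda)^{1/2}$, where $\lambda\ge4\mu_0R_0^{-2}$. By (6.4), (8.4), (8.6) and (8.7),
$$
\|X^2u\|_p+\lambda\|u\|_p\le N\eta^{-Q}\|F\|_p+N\eta^2\|X^2u\|_p+N'\|u\|_p .
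$$
Choose $\eta$ small, then $\rho$ small, and finally $\lambda_0$ large. With (8.2) and (3.4), this proves the estimate in (ii).

*Step 4: the index.* By (6.3) and a partition of unity, there is $\mathfrak c\in C^\infty(G\setminus\Sigma)$ with $\sigma^{-2}\le\mathfrak c\le81\sigma^{-2}$. Let $\Delta_X=\sum X_j^2$. Join $L$ to $\Delta_X-\mu_0\mathfrak c$ by the two segments
$$
L-\mu\mathfrak c\quad(0\le\mu\le\mu_0),\qquad(1-t)L+t\Delta_X-\mu_0\mathfrak c\quad(0\le t\le1).
$$
By (8.5), this is a continuous path of bounded operators from $\mathring W^2_p(\Omega)$ to $L_p(\Omega)$.

For small $\rho$, every operator $\mathcal A$ on the path satisfies $\|u\|_{W^2_p(\Omega)}\le N'(\|\mathcal Au\|_p+\|u\|_p)$. On the first segment this follows from (6.4), (8.2), (8.6) and (8.4). On the second, the coefficients still satisfy Assumption 2.1 ($\rho$), and we use (8.7) in place of (8.4). By the compact embedding in Lemma 3.1, each $\mathcal A$ has closed range and finite-dimensional kernel. The index is therefore constant along the path.

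It remains to show that $\Delta_X-\mu_0\mathfrak c$ is bijective. If $u$ is in its kernel, then $|u|$ is subharmonic on $G$ by (3.3). It has compact support, so it vanishes by (3.1).

For surjectivity, since the range is closed, it suffices to treat $f\in C_0^\infty(\Omega)$. The Lax–Milgram lemma gives a weak solution $u$ in the completion of $C_0^\infty(\Omega)$ under the norm $(\int|Xu|^2+\mu_0\mathfrak cu^2)^{1/2}$. Since $\mathfrak c\ge1$, testing with $(\pm u-\|f\|_\infty/\mu_0)_+$ shows that $u$ is bounded. By (C) and interior hypoellipticity, $u$ is smooth on $\overline\Omega\setminus\Sigma$.

The balls used in Step 2 avoid $\Sigma$, so (8.8) holds for $u$ with $d=\sigma$ and $F=|f|$. Absorbing in $L_\infty$, we find that $h_\sigma$ is bounded. It has bounded support, so $h_\sigma\in L_p$. Corollary 6.2 now gives $u\in W^2_p(\Omega)$. The zero extension of $u$ has horizontal gradient $1_\Omega Xu$, and hence $u\in\mathring W^2_p(\Omega)$.

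Thus $L$ has index zero, and so does its compact perturbation $L-\lambda$. The latter is injective for $\lambda\ge\lambda_0$ by Step 3. For constant $a$ it is injective for all $\lambda\ge0$, by (3.3) and (3.1). This proves (i)–(iii). ∎

## 9. Optimality of the conditions

*Proof of Theorem 2.5.* (i) Sufficiency follows from Theorem 2.3 and Remark 2.6.

Conversely, suppose that $0\in\Sigma$ and $L\psi(0)>0$. Let $|y|=(|y'|^4+|z|^2)^{1/4}$, where $y'$ and $z$ are the components of $y$ in the two layers. For $\varepsilon,\eta\in(0,1)$, put $\chi=(|y|^4+\eta^4)^{-\varepsilon/4}$. Near the origin,
$$
|\psi|\le N|y|^2,\qquad|X\psi|\le N|y|,\qquad|X^k\chi|\le N\varepsilon\chi\,(|y|+\eta)^{-k}\quad(k=1,2).
$$
Hence $L(\psi\chi)\ge\chi(L\psi-N\varepsilon)\ge0$ in a fixed neighborhood of the origin, once $\varepsilon$ is fixed small. So $L(\psi\chi)\ge-C$ in $\Omega$, with $C>0$ independent of $\eta$.

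Suppose $u\in\mathring W^2_p(\Omega)$ solves $Lu=-1$. By (3.3), the function $(\psi\chi/C-u)_+1_\Omega$ is subharmonic on $G$, so it vanishes. Letting $\eta\to0$ gives
$$
u/\psi\ge C^{-1}|y|^{-\varepsilon}\quad\text{in }\Omega .
$$
By (7.4), $|\Omega\cap B_r|\ge r^Q/N$ for small $r$. Thus $u/\psi\notin L_p(\Omega)$ if $p\ge Q/\varepsilon$.

On the other hand, in step two $u$ belongs to the Euclidean Sobolev space $W^{1,p}(\Omega)$. Its trace vanishes on $\partial\Omega\setminus\Sigma$, and $\Sigma$ has surface measure zero [12]. The classical Hardy inequality then gives $u/\psi\in L_p(\Omega)$. So no such solution exists for $p\ge Q/\varepsilon$.

(ii) Let $n=n(G)$, and take $\omega$ for which the skew form $\omega([\cdot,\cdot])$ has rank $2n$. Choose a basis $Y_j$ of the first layer in which $\omega([Y_i,Y_{n+i}])=1$ for $i\le n$, and all other entries above the diagonal vanish. In $\mathbb H^n$ the standard basis will do. Let $L=\sum Y_j^2$, and in the dual coordinates put
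$$
\xi=(y_1,\dots,y_n),\qquad T=\omega(z)+\tfrac12\sum_{i\le n}y_iy_{n+i}.
$$
Then $Y_{n+i}T=y_i$ for $i\le n$, and $Y_jT=0$ for all other $j$. So $L$ acts on functions of $(\xi,T)$ as the operator in (7.1).

Given $p>p(G)$, set
$$
\beta=1-\frac{n+2}{2p}.
$$
Then (P2) applies. Let $\theta_\beta$ be the first zero of $k_\beta$. Choose a smooth bounded domain $\Omega$ that coincides near the origin with $\{T>\frac12|\xi|^2\cot\theta_\beta\}$. Let $u=\zeta H_\beta$ in $\Omega$, where $\zeta$ is a cutoff function with small support, equal to one near the origin. Then $u$ is continuous and vanishes on $\partial\Omega$.

We have $|X^kH_\beta|\le N\varpi^{\beta-k/2}$, and $\varpi^{-\gamma}$ is locally integrable exactly when $\gamma<(n+2)/2$. It follows that $u\in\mathring W^2_q(\Omega)$ for $1<q<p$. Also $Lu\in L_p(\Omega)$, because $Lu$ involves only $H_\beta$ and $XH_\beta$.

Near the origin, $[Y_1,Y_{n+1}]u=\partial_TH_\beta$. This function is homogeneous of degree $\beta-1$ in $\varpi$. It is not identically zero, since $H_\beta$ is positive in the sector and vanishes on its boundary. As $p(1-\beta)=(n+2)/2$, it is not in $L_p$.

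By (3.3) and (3.1), $L$ is injective on $\mathring W^2_q(\Omega)$. Hence $Lu$ is not in the image of $\mathring W^2_p(\Omega)$. ∎

**Remark 9.1.** Jerison's paraboloids in $\mathbb H^n$ have an isolated characteristic point, and their singular solutions obstruct only exponents $p>n+1$. The domains above are characteristic along an $n$-dimensional submanifold, which produces the smaller, optimal threshold. In groups of step at least three we have proved sufficiency of the sign condition only. We make no claim there about its necessity or about arbitrary smooth domains.

## References

1. F. Abedin, G. Tralli, *Boundary regularity for subelliptic equations in the Heisenberg group*, preprint (2025).
2. A. Baldi, G. Citti, G. Cupini, *Schauder estimates at the boundary for sub-laplacians in Carnot groups*, Calc. Var. Partial Differential Equations 58 (2019).
3. A. Banerjee, N. Garofalo, I. Munive, *Compactness methods for $\Gamma^{1,\alpha}$ boundary Schauder estimates in Carnot groups*, arXiv:1804.06697.
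4. A. Banerjee, N. Garofalo, I. Munive, *Higher order boundary Schauder estimates in Carnot groups*, arXiv:2210.12950.
5. R. Bass, K. Burdzy, *A boundary Harnack principle in twisted Hölder domains*, Ann. of Math. 134 (1991).
6. A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, *Uniform Gaussian estimates for the fundamental solutions for heat operators on Carnot groups*, Adv. Differential Equations 7 (2002).
7. M. Bramanti, L. Brandolini, *$L^p$-estimates for uniformly hypoelliptic operators with discontinuous coefficients on homogeneous groups*, Rend. Sem. Mat. Univ. Politec. Torino 58 (2000).
8. M. Bramanti, M. Toschi, *The sharp maximal function approach to $L^p$ estimates for operators structured on Hörmander's vector fields*, arXiv:1511.03536.
9. L. Capogna, D. Danielli, N. Garofalo, *An embedding theorem and the Harnack inequality for nonlinear subelliptic equations*, Comm. Partial Differential Equations 18 (1993).
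10. L. Capogna, N. Garofalo, D.-M. Nhieu, *Properties of harmonic measures in the Dirichlet problem for nilpotent Lie groups of Heisenberg type*, Amer. J. Math. 124 (2002).
11. M. Derridj, *Un problème aux limites pour une classe d'opérateurs du second ordre hypoelliptiques*, Ann. Inst. Fourier 21 (1971).
12. M. Derridj, *Sur un théorème de traces*, Ann. Inst. Fourier 22 (1972).
13. D. De Silva, O. Savin, *A short proof of boundary Harnack principle*, J. Differential Equations 269 (2020).
14. *NIST Digital Library of Mathematical Functions*, Chapter 15.
15. H. Dong, D. Kim, *On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients*, Arch. Ration. Mech. Anal. 199 (2011).
16. G. B. Folland, *Subelliptic estimates and function spaces on nilpotent Lie groups*, Ark. Mat. 13 (1975).
17. D. Jerison, *The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, I, II*, J. Funct. Anal. 43 (1981).
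18. J. J. Kohn, L. Nirenberg, *Non-coercive boundary value problems*, Comm. Pure Appl. Math. 18 (1965).
19. V. A. Kondrat'ev, *Boundary value problems for elliptic equations in domains with conical or angular points*, Trudy Moskov. Mat. Obšč. 16 (1967).
20. N. V. Krylov, *Parabolic and elliptic equations with VMO coefficients*, Comm. Partial Differential Equations 32 (2007).
21. E. Lanconelli, F. Uguzzoni, *On the Poisson kernel for the Kohn Laplacian*, Rend. Mat. Appl. 17 (1997).
22. D. Li, X. Li, K. Zhang, *$W^{2,p}$ estimates for elliptic equations on $C^{1,\alpha}$ domains*, preprint (2022).
23. B. Street, *Carnot–Carathéodory balls on manifolds with boundary*, arXiv:2507.03501; *A priori estimates for maximally subelliptic quadratic forms*, arXiv:2602.02441; *Higher-order Gaussian bounds for maximally subelliptic boundary value problems*, arXiv:2609.00245.
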